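# Invariant States and Volume in Homogeneous Loop Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous sector of loop quantum gravity, keeping all nine components of the connection and the holonomies along all analytic curves. We prove that every $\mathrm{SL}(3,\mathbb Z)$-invariant Radon measure on the quantized classical configuration space is supported on flat abelian connections. It follows that the reduced holonomy-flux algebra has exactly one state that is invariant under residual diffeomorphisms and gauge transformations, and that the volume operator vanishes in its representation. For an arbitrary subgroup $\Gamma\subseteq \mathrm{GL}(3,\mathbb R)$, we determine when the $\Gamma$-invariant vacuum is unique, and show that one with non-zero volume exists iff the closure of $\Gamma$ is amenable. This settles both questions for all Bianchi types. In contrast, Hanusch's quantum-reduced configuration space carries a representation of the canonical commutation relations with a $\mathrm{GL}(3,\mathbb R)$-invariant vacuum and non-zero volume.

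## 1 Introduction

The kinematics of loop quantum gravity (LQG) is fixed by symmetry: its holonomy-flux algebra has only one gauge and diffeomorphism invariant state [15]. In a symmetric sector, the diffeomorphisms that preserve the sector survive, and one would like them to fix the reduced kinematics in the same way. In loop quantum cosmology, this has been achieved in two situations.

- Ashtekar and Campiglia [1] treat the Bianchi I model of [2]. There the connection is diagonal, the curves run along the three coordinate axes, and only diagonal matrices remain as symmetries.
- Engle and Hanusch [5], and Engle, Hanusch and Thiemann [6], treat the isotropic model. They also allow all analytic curves, which leads to Fleischhack's configuration space $\mathbb R\sqcup\mathbb R_{\rm Bohr}$ [7].

The full homogeneous sector is much larger. A translation invariant connection is an arbitrary element of $X=\mathrm{Hom}(\mathbb R^3,\mathfrak{su}(2))$, and all analytic curves enter if the model is to be embedded into LQG. The volume preserving residual diffeomorphisms include $\mathrm{SL}(3,\mathbb R)$, or $\mathrm{SL}(3,\mathbb Z)$ if space is a torus. Hilbert spaces for non-diagonal models have been proposed [3, 4], but to our knowledge the invariant states have not been determined.

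Moreover, there are two candidates for the configuration space. One may quantize the reduced classical space, which gives the closure $\overline X$ of $X$ in the generalized connections. Alternatively, following Hanusch [12], one may reduce on the quantum level, which gives the space $\overline{\mathcal A}_{\rm red}$ of all translation invariant generalized connections. The second space is strictly larger [13], and its phase space theory is listed as an open problem in [8, Sect. 5].

In this paper, we prove the following.

- Every $\mathrm{SL}(3,\mathbb Z)$-invariant Radon probability measure on $\overline X$ is supported on flat abelian connections (Theorem 3.2).
- The holonomy-flux algebra of $X$ has exactly one $\mathrm{SL}(3,\mathbb Z)$- and gauge invariant state. This state is $\mathrm{GL}(3,\mathbb R)$-invariant, its Hilbert space is $L^2\big((S^2\times\mathbb R_{\rm Bohr}^3)/\mathbb Z_2\big)$, and the volume operator is zero there (Theorem 4.3).
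- For every subgroup of $\mathrm{GL}(3,\mathbb R)$, we decide whether the invariant vacuum is unique, and whether one with non-zero volume exists (Theorem 4.4). Corollary 4.5 lists the answers for the Bianchi types.
- On $\overline{\mathcal A}_{\rm red}$ there are flux operators with the canonical commutation relations, a $\mathrm{GL}(3,\mathbb R)$-invariant vacuum, and non-zero volume (Theorem 5.1).

So, once an invariant vacuum is required, the order of quantization and reduction decides whether the homogeneous quantum geometry can have any volume.

The proofs avoid computing $\overline X$. We use the group to squeeze the tangent directions of a curve into a narrow cone, an idea that goes back to Furstenberg's argument on invariant measures on projective spaces [10]. This forces the holonomies to commute. Along a parabola, the parallel transport equation is the Landau–Zener equation [16], and its exact transition probability turns commutativity into flatness.

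The material is arranged in the following way.

- Section 2 introduces the configuration spaces, the algebra, and the relevant classes of linear groups.
- Section 3 treats invariant measures on $\overline X$, and Section 4 treats invariant states.
- Section 5 treats the quantum-reduced theory.
- The appendix proves three estimates for parallel transports.

## 2 Preliminaries

### 2.1 Notations

Let $V=\mathbb R^3$. We identify $\mathrm{SU}(2)$ with the unit quaternions, and $\mathfrak s=\mathfrak{su}(2)$ with the imaginary ones. Thus $\mathfrak s$ has an orthonormal basis $\tau_1,\tau_2,\tau_3$, a unit sphere $S^2$, and the bracket $[x,y]=2\,x\times y$. We let $X=\mathrm{Hom}(V,\mathfrak s)=V^*\otimes\mathfrak s$.

A **curve** is an analytic immersion $\gamma\colon[t_0,t_1]\to V$; it splits into finitely many embedded ones. We put $\Delta\gamma=\gamma(t_1)-\gamma(t_0)$. The holonomy of $A\in X$ is
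$$h_\gamma(A)=u(t_1),\qquad\text{where}\quad \dot u=-A(\dot\gamma)\,u,\quad u(t_0)=1 .$$
A straight segment with displacement $v$ has the holonomy $h_v(A)=\exp(-Av)$, and we let $h_0=1$. The derivative in the direction $B\in X$ is
$$\partial_Bh_\gamma=-h_\gamma\int_{t_0}^{t_1}u(t)^{-1}B(\dot\gamma(t))\,u(t)\,dt,\qquad u(t)=h_{\gamma|[t_0,t]}. \tag{1}$$
By iteration, each derivative of $h_\gamma$ is bounded on $X$.

By [12, Sects. 3.2 and 3.3], $\overline{\mathcal A}_{\rm red}$ consists of the maps from curves to $\mathrm{SU}(2)$ that respect decomposition and inversion, and are unchanged by translations and orientation preserving reparametrizations. It is compact for pointwise convergence, and $\overline X$ is the closure of $X$ in it. We denote evaluation at $\gamma$ by $h_\gamma$ again.

An element of $\overline{\mathcal A}_{\rm red}$ is **flat** if it has the form $\gamma\mapsto\chi(\Delta\gamma)$ for a homomorphism $\chi\colon V\to\mathrm{SU}(2)$, not necessarily continuous. We write $\widehat V=\mathrm{Hom}(V,U(1))\cong\mathbb R^3_{\rm Bohr}$, and $j_n(e^{i\theta})=\exp(-\theta n)$ for $n\in S^2$.

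The group $\mathrm{GL}(V)$ acts on $X$ by $A\mapsto A\circ g^{-1}$, and we have $h_\gamma(A\circ g)=h_{g\gamma}(A)$. The gauge group $\mathrm{SU}(2)$ acts by conjugation. Both actions extend to $\overline X$ and $\overline{\mathcal A}_{\rm red}$.

The same setting describes left invariant connections on any Bianchi group, with Lie algebra $\mathfrak g=V$. Indeed, their holonomies depend only on $\gamma^{-1}\dot\gamma$, which is an arbitrary analytic map to $V\setminus\{0\}$. Only the residual group changes, namely to $\mathrm{Aut}(\mathfrak g)$.

Finally, $\beta X$ denotes the compact space of ultrafilters on the set $X$. Every map from $X$ to a compact Hausdorff space extends continuously to $\beta X$. Its value at $\xi$ is its limit along $\xi$, and we keep the same symbol for the extension. By Hahn–Banach, each Radon probability measure on $\overline X$ lifts to one on $\beta X$.

We will also use the following consequence of the Arzelà–Ascoli theorem. If $f$ and all its derivatives are bounded, then pointwise limits of translates of $f$ are smooth, and the derivatives converge as well.

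### 2.2 The holonomy-flux algebra

Let $\mathfrak D$ consist of the functions $F(f_1,\dots,f_r)$ on $X$, where $F\in C^\infty(\mathbb R^r,\mathbb C)$, and each $f_j$ is a real component of a holonomy or of one of its derivatives. The **holonomy-flux algebra** $\mathfrak W$ is the algebra of differential operators generated by $\mathfrak D$ and the fluxes $E_B=-i\partial_B$. Its involution is the formal adjoint, and $\mathrm{GL}(V)\times\mathrm{SU}(2)$ acts on it by $*$-automorphisms. For $|\det g|\neq1$, this action includes the rescaling of the fiducial cell, as in [6].

Let $E^a_i=E_{dx^a\otimes\tau_i}$, and
$$\mathbf v=\det(E^a_i)\in\mathfrak W .$$
The volume of the cell is a constant multiple of $|\mathbf v|^{1/2}$. A **state** is a normalized positive linear functional $\omega$ on $\mathfrak W$. It has **zero volume** if $\mathbf v$ acts as zero in its GNS representation. It is a **vacuum** if $\omega(E_B^2)=0$ for all $B$.

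The next lemma adapts standard arguments from [15, 6, 9].

**Lemma 2.1.**

1. *For each state $\omega$, there is a Radon probability measure $m$ on $\beta X$ with $\omega(f)=\int f\,dm$ for all $f\in\mathfrak D$.*
2. *If no $v\neq0$ has a bounded orbit under $\Gamma\subseteq\mathrm{GL}(V)$, then each $\Gamma$-invariant state is a vacuum.*
3. *Via $\omega(D)=\omega(D1)$, the vacua correspond to the normalized positive functionals on $\mathfrak D$ that vanish on all derivatives $\partial_Bf$. For a vacuum, $f=0$ almost everywhere implies $\partial_Bf=0$ almost everywhere, and zero volume means that $\mathbf vf=0$ almost everywhere for each $f\in\mathfrak D$.*

*Proof.* 1. For real $f$ and $c>\|f\|_\infty$, we have $\sqrt{c\pm f}\in\mathfrak D$, hence $|\omega(f)|\le c$. By Hahn–Banach, $\omega|_{\mathfrak D}$ extends to a state on $C(\beta X)$.

2\. The quadratic form $q(\alpha)=\sum_i\omega(E_{\alpha\otimes\tau_i}^2)$ on $V^*$ is non-negative and $\Gamma$-invariant. If $q\neq0$, there is $v\ne0$ with $\alpha(v)^2\le q(\alpha)$ for all $\alpha$. Then $\alpha(gv)^2\le q(\alpha)$ for all $g\in\Gamma$, so $\Gamma v$ is bounded.

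3\. The fluxes annihilate the cyclic vector $\Omega$ of a vacuum, so $D(f\Omega)=(Df)\Omega$ for $D\in\mathfrak W$. This gives all assertions about vacua. Conversely, a functional as stated defines the semi-inner product $\omega(\bar ff')$ on $\mathfrak D$, for which $\mathfrak W$ acts by a $*$-representation. ∎

### 2.3 Linear groups

Let $d=\dim W\ge2$. A group $\Gamma\subseteq\mathrm{GL}(W)$ is **strongly irreducible** if it permutes no non-empty finite set of proper non-zero subspaces. We call it **contracting** if, in addition, the closure of $\mathbb R\Gamma$ contains an operator of rank one. Examples are $\mathrm{SO}(2,1)$ and all groups between $\mathrm{SL}(3,\mathbb Z)$ and $\mathrm{GL}(3,\mathbb R)$.

Dense subgroups of contracting groups are contracting. A contracting group has no non-zero bounded orbit, because the vectors with bounded orbit form an invariant subspace and the group is unbounded.

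**Lemma 2.2.** *Let $\Gamma\subseteq\mathrm{GL}(W)$ be contracting. There are sequences $(v_j)$ in $W$ and $(\psi_i)$ in $W^*$, in each of which any $d$ members are linearly independent, with the following property. For all $i,j$, there are $g_k\in\Gamma$ and $c_k\in\mathbb R$ with*
$$c_k\,g_kw\longrightarrow\psi_i(w)\,v_j\qquad\text{for all }w\in W. \tag{2}$$
*If $L$ is a random non-zero linear map on $W$, then the probability of $Lv_j=0$ tends to zero as $j\to\infty$.*

*Proof.* If $w\mapsto\psi(w)v$ lies in the closure of $\mathbb R\Gamma$, then so does $w\mapsto\psi(g'w)\,gv$ for all $g,g'\in\Gamma$. The orbit $\Gamma v$ lies in no finite union of proper subspaces, since the smallest such union would be invariant. So we can choose the $v_j\in\Gamma v$ inductively. The dual action is strongly irreducible as well, which gives the $\psi_i$. Finally, $L$ annihilates at most $d-1$ of the $v_j$, so the probabilities sum to at most $d-1$. ∎

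Now let $\Gamma\subseteq\mathrm{GL}(V)$ be arbitrary. Choose a flag $V=U_0\supsetneq\dots\supsetneq U_r=0$ of maximal length that is preserved by a subgroup $\Gamma'$ of finite index. By maximality, $\Gamma'$ is strongly irreducible on each quotient $U_i/U_{i+1}$.

If $\Gamma'$ is bounded modulo scalars on such a quotient, it preserves an inner product there up to scale. Otherwise, suitably normalized elements converge to a non-zero singular operator. Either this operator has rank one, or it has rank two and the normalized inverses have a limit of rank one. So $\Gamma'$ is then contracting on the quotient. This leaves three cases:

- $\Gamma$ is **contracting** on $V$.
- $\Gamma$ is **mixed**: $r=2$, and $\Gamma'$ is contracting on the two-dimensional quotient.
- $\Gamma$ is of **conformal type**: $\Gamma'$ acts conformally on each quotient.

The last case holds iff the closure of $\Gamma$ is amenable. Indeed, the stabilizer of a flag and of conformal structures on its quotients is compact modulo a solvable normal subgroup, hence amenable. On the other hand, a contracting group preserves no probability measure on $\mathbb P(W)$. For if it did, some $\ker\psi_i$ would have mass less than $1/2$, and (2) would give each point $[v_j]$ mass greater than $1/2$.

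## 3 Invariant Measures on the Quantized Classical Space

### 3.1 Estimates for parallel transports

For a smooth map $a\colon[t_0,t_1]\to\mathfrak s$, let $u$ solve $\dot u=-au$ with $u(t_0)=1$. Put $h[a]=u(t_1)$, and $\nu=a/|a|$ where $a\ne0$.

**Lemma 3.1.**

1. *If $a$ has no zero, then $\big|\nu(t_1)-h[a]\,\nu(t_0)\,h[a]^{-1}\big|\le\int|\dot\nu|$.*
2. *Let $a$ have no zero, and let $c$ be smooth with $c(t)\perp a(t)$. Put $y=-\dfrac{a\times c}{2|a|^2}$ and $\|y\|=2\sup|y|+\int|\dot y|$. Then*
$$\Big|\int u^{-1}c\,u\Big|\le\|y\|,\qquad \big|h[a+c]-h[a]\big|\le\|y\|+\int|y||c| .$$
3. *Let $a(t)=x+tz$ on $[-1,1]$, where $z\neq 0$ and $t_*=-\langle x,z\rangle/|z|^2\in(-1,1)$. Then*
$$\Big|\big\langle\nu(1),h[a]\,\nu(-1)\,h[a]^{-1}\big\rangle-1+2\exp\Big(-\pi\frac{|x\times z|^2}{|z|^3}\Big)\Big|\le\frac{3}{|z|\,(1-|t_*|)^2}.$$

*Proof.* See Appendix A. ∎

### 3.2 Invariant measures are flat

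**Theorem 3.2.** *Let $\Gamma\subseteq\mathrm{GL}(V)$ be contracting. Then the support of each $\Gamma$-invariant Radon probability measure $\mu$ on $\overline X$ consists of flat connections.*

*Proof.* Passing to a dense subgroup, we may assume that $\Gamma$ is countable. Lift $\mu$ to a measure $m$ on $\beta X$. This lift need not be invariant. We only use that the joint distribution of $h_{g\gamma_1},\dots,h_{g\gamma_r}$ is independent of $g\in\Gamma$. On $\beta X$, define
$$L=\lim A/\|A\|,$$
with an arbitrary value of norm one at $A=0$.

Consider the segments $tv$ and the parabolas $tv+t^2w/2$, for $t\in[-1,1]$ and linearly independent $v,w\in\mathbb Q^3$. Let $\mathcal C$ be the countable set of all $\Gamma$-images of their restrictions to intervals with rational end points.

Take $v_j,\psi_i$ from Lemma 2.2, and call a curve $\gamma$ **$i$-monotone** if $\psi_i(\dot\gamma)$ has no zero. At most two of the $\psi_i$ vanish on a given tangent vector. By compactness, we obtain:

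$(*)$ For each $M$, every curve splits into pieces each of which is $i$-monotone for all but at most two $i\le M$. For a curve in $\mathcal C$, the pieces can be taken in $\mathcal C$.

Let $\gamma$ be $i$-monotone, let $g_k$ be as in (2), and consider a point $\xi\in\beta X$ with $Lv_j\ne0$. Then $c_kLg_k\dot\gamma\to\psi_i(\dot\gamma)Lv_j$ in $C^1$. Hence, for large $k$, the map $c_kLg_k\dot\gamma$ has no zero, and its direction converges in $C^1$ to a constant parallel to $Lv_j$. Apply Lemma 3.1.1 to $a=Ag_k\dot\gamma$, take the limit along $\xi$, and then let $k\to\infty$. This gives
$$[h_{g_k\gamma},Lv_j]\longrightarrow0\qquad\text{pointwise on }\beta X, \tag{3}$$
the cases $Lv_j=0$ and $A=0$ being trivial.

**Step 1: Almost everywhere, the $h_\gamma$ with $\gamma\in\mathcal C$ commute.**

By $(*)$ with $M=5$, it suffices to treat curves $\gamma,\delta$ that are $i$-monotone for the same $i$. The centralizer of a non-zero element of $\mathfrak s$ is abelian. So (3) gives $[h_{g_k\gamma},h_{g_k\delta}]\to0$ wherever $Lv_j\neq0$. By invariance and dominated convergence,
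$$\int\big|[h_\gamma,h_\delta]\big|\,dm\le2\,m(Lv_j=0),$$
and the right hand side tends to zero as $j\to\infty$.

**Step 2: Almost everywhere, these holonomies commute with the image of $L$.**

Let $Z$ be the set where $h_\gamma\ne\pm1$ for some $\gamma\in\mathcal C$. There is nothing to prove outside $Z$. Almost everywhere on $Z$, Step 1 shows that all $h_\gamma$ with $\gamma\in\mathcal C$ lie in one circle $\exp(\mathbb RN)$, with $N\in S^2$ depending on the point.

Define $Z_i\subseteq Z$ like $Z$, but using only $i$-monotone curves. By $(*)$, a point of $Z$ misses at most two of the $Z_i$, so $m(Z_i)\to m(Z)$. Given $\eta>0$, we therefore find an index $i$, a finite set $F\subseteq\mathcal C$ of $i$-monotone curves, and $r>0$, such that
$$m\Big(\max_{\gamma\in F}|\mathrm{Im}\,h_\gamma|>r\Big)>m(Z)-\eta .$$

Fix $j$, and take $g_k$ from (2). The corresponding events for $g_kF$ are subsets of $Z$ of the same measure. Hence the set of points that lie in infinitely many of them has measure at least $m(Z)-\eta$. At almost every such point, (3) forces $[N,Lv_j]=0$. The claim follows, because $\eta$ is arbitrary and $v_1,v_2,v_3$ span $V$.

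**Step 3: At almost every $\xi$, there is a homomorphism $\chi\colon V\to\mathrm{SU}(2)$ such that $h_\gamma=\chi(\Delta\gamma)$ for every curve $\gamma$ for which $L\dot\gamma$ has no zero.**

Let $\xi$ be as in Step 2. Suppose first that $A$ converges along $\xi$ to some $A_0\in X$. Then $\exp(-A_0v)$ commutes with the image of $A_0$ for all small $v\in\mathbb Q^3$. So $A_0$ has rank at most one, and the claim holds.

Now suppose that $\|A\|\to\infty$ along $\xi$. Choose $w\in\mathbb Q^3$ with $Lw\ne0$. Let $v\in\mathbb Q^3$ be linearly independent of $w$, with $|Lv|<|Lw|$. Apply Lemma 3.1.3 to the parabola $tv+t^2w/2$, so that $x=Av$ and $z=Aw$. The error term tends to zero along $\xi$. The vectors $\nu(\pm1)$ converge to the directions $\nu_\pm$ of $Lv\pm Lw$, which commute with the limit holonomy by Step 2. Hence
$$\langle\nu_+,\nu_-\rangle=1-2e^{-\pi\kappa},\qquad\kappa=\lim\frac{|Av\times Aw|^2}{|Aw|^3}\in[0,\infty].$$
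If $Lv$ and $Lw$ were linearly independent, we would get $\kappa=\infty$, and thus $\nu_+=\nu_-$, contradicting this independence. So they are dependent. Then $\nu_+=-\nu_-$, and therefore $\kappa=0$.

Put $n=Aw/|Aw|$, and write $A=\alpha\otimes n+C$, where $C$ takes values in $n^\perp$. We have $Cw=0$ and $|Cv|=|Av\times Aw|/|Aw|$. The vectors $v$ considered above span $V$, so
$$\|C\|^2/\|A\|\longrightarrow0\qquad\text{along }\xi .$$
In particular, $\|C\|/\|A\|\to0$, and $|\alpha(\dot\gamma)|/\|A\|\to|L\dot\gamma|$ uniformly for each curve $\gamma$. If $L\dot\gamma$ has no zero, Lemma 3.1.2 with $a=\alpha(\dot\gamma)n$ and $c=C\dot\gamma$ gives
$$\big|h_\gamma(A)-\exp(-\alpha(\Delta\gamma)n)\big|=O\Big(\frac{\|C\|+\|C\|^2}{\|A\|}\Big)\longrightarrow0 .$$
So $\chi(v)=\lim\exp(-\alpha(v)n)$ has the required property.

**Step 4: Flatness.**

Consider one of the identities
$$h_\gamma=h_{\Delta\gamma}\quad(\gamma\text{ is $i$-monotone for some }i),\qquad\quad h_{v+w}=h_vh_w\quad(v,w,v+w\ne0).$$
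The curves that occur in it are $i$-monotone for a common $i$. Take $g_k$ from (2). By Step 3, almost everywhere on $\{Lv_j\neq0\}$, the identity holds for the $g_k$-images of these curves once $k$ is large. Its probability is independent of $k$, and is thus at least $m(Lv_j\ne0)$. Letting $j\to\infty$, we see that this probability is one.

Each identity defines a closed subset of $\overline X$, and so holds on the whole support of $\mu$. By $(*)$, these identities together imply flatness. ∎

## 4 Invariant States

Throughout this section, $m$ denotes a measure that represents the vacuum under consideration as in Lemma 2.1.

### 4.1 Axes and abelian vacua

For $v\ne0$, choose $\alpha\in V^*$ with $\alpha(v)=1$, and let $\nabla_v^2=\sum_i\partial_{\alpha\otimes\tau_i}^2$. On functions of $x=Av$, this is the Laplacian of $\mathfrak s$.

**Lemma 4.1.** *Let $\omega$ be a vacuum, and $v\ne0$. Then $|Av|\to\infty$ almost everywhere. If $P_v$ denotes the limit of the orthogonal projections onto $\mathbb R\,Av$, then almost everywhere*
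$$\partial_{B_1}\cdots\partial_{B_k}h_v=h_v\prod_{l=1}^k(-P_vB_lv). \tag{4}$$
*Moreover, $P_v$ agrees almost everywhere with a matrix $\Pi_v$ over $\mathfrak D$ whose derivatives vanish almost everywhere, and which satisfies $\Pi_v(A\circ g)=\Pi_{gv}(A)$.*

*Proof.* For $\mathrm{sinc}\,r=(\sin r)/r$, we have
$$\nabla^2\cos|x|=-\cos|x|-2\,\mathrm{sinc}|x|,\qquad\nabla^2\,\mathrm{sinc}|x|=-\mathrm{sinc}|x| .$$
The first identity shows that $\mathrm{sinc}|Av|\in\mathfrak D$, and the second that $\omega(\mathrm{sinc}|Av|)=0$. Replace $v$ by $v/k$, and let $k\to\infty$. On $\beta X$, these functions converge pointwise to the indicator function of $\{\lim|Av|<\infty\}$. So this set is null.

Define $\Pi(x)s=-e^x\partial_se^{-x}$, and $\Pi_v(A)=\Pi(Av)$. Differentiating $e^{-x}=\cos|x|-\sin|x|\cdot x/|x|$ shows two things as $|x|\to\infty$. First, $\Pi(x)$ differs from the projection onto $\mathbb Rx$ by a term that tends to zero. Second, all derivatives of $\Pi$ tend to zero. Formula (4) now follows by induction from $\partial_Bh_v=-h_v\Pi_vBv$. ∎

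**Lemma 4.2.** *Let $U\subsetneq V$ be a subspace, and let $n,n'\in S^2$ be orthogonal. Put $n_\gamma=n'$ if $\dot\gamma$ takes values in $U$, and $n_\gamma=n$ otherwise. The substitution*
$$h_\gamma(B)\ \longmapsto\ \exp\big(-\langle n_\gamma,B\Delta\gamma\rangle\,n_\gamma\big)$$
*defines a $*$-homomorphism from $\mathfrak D$ to the almost periodic functions on $X$, which commutes with derivatives. Its composition with the Bohr mean is a vacuum $\omega_{U,n,n'}$, invariant under the stabilizer of $U$ in $\mathrm{GL}(V)$.*

*Proof.* Only well-definedness needs an argument. Let $\ell\in V^*$ satisfy $\ell(\dot\gamma)\not\equiv0$, and write $B=\alpha\otimes n+C$, where $C$ takes values in $n^\perp$. We claim that
$$h_\gamma(B+\lambda\ell\otimes n)-\exp\big(-(\alpha+\lambda\ell)(\Delta\gamma)\,n\big)\longrightarrow0\qquad(\lambda\to\infty).$$
Indeed, $\ell(\dot\gamma)$ has finitely many zeros. On intervals of total length $\eta$ around them, omitting $C$ changes the holonomy by $O(\eta)$, uniformly in $\lambda$. On the remaining intervals, it changes the holonomy by $O(1/\lambda)$, by Lemma 3.1.2.

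Given finitely many curves, choose $\ell$ vanishing on $U$ such that $\ell(\dot\gamma)\not\equiv0$ for those of them that are not parallel to $U$. By Dirichlet's theorem, there are $\lambda_k\to\infty$ with $e^{i\lambda_k\ell(\Delta\gamma)}\to1$ for all these curves. In the limit, translation by $\lambda_k\ell\otimes n$ performs the substitution for the curves not parallel to $U$, and leaves the other holonomies unchanged.

Repeating this with a generic $\ell'\in V^*$ and with $n'$ treats the remaining curves. The functions already obtained do not change, because $n\perp n'$. So, for all $f$ built from the given curves, the substitution is one fixed iterated limit of translates of $f$. It is therefore independent of how $f$ is represented. ∎

For $U=0$, we denote this vacuum by $\omega_n$; it is $\mathrm{GL}(V)$-invariant. In this case, the substitution turns $f\in\mathfrak D$ into a continuous function $\hat f$ on $S^2\times\widehat V$, determined by
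$$\partial_{B_1}\cdots\partial_{B_k}h_\gamma\ \longmapsto\ j_n\big(\chi(\Delta\gamma)\big)\prod_{l=1}^k\big(-\langle n,B_l\Delta\gamma\rangle\,n\big). \tag{5}$$
We have $\omega_n(f)=\int\hat f(n,\chi)\,d\chi$ for the Haar measure of $\widehat V$. Let $\omega_0$ be the average of the $\omega_n$ over the uniform measure on $S^2$.

### 4.2 Uniqueness

**Theorem 4.3.** *Let $\Gamma\subseteq\mathrm{GL}(V)$ be contracting, for instance $\mathrm{SL}(3,\mathbb Z)$ or $\mathrm{SL}(3,\mathbb R)$. The $\Gamma$-invariant states on $\mathfrak W$ are exactly the states $\int\omega_n\,d\sigma(n)$, with $\sigma$ a probability measure on $S^2$. All of them have zero volume. The only gauge invariant one is $\omega_0$, and its GNS Hilbert space is*
$$L^2\big((S^2\times\widehat V)/\mathbb Z_2\big),\qquad (n,\chi)\sim(-n,\bar\chi).$$

*Proof.* Let $\omega$ be $\Gamma$-invariant. It is a vacuum by Lemma 2.1.2. The image of $m$ in $\overline X$ is determined by $\omega$, and hence is invariant. By Theorem 3.2, we have almost everywhere
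$$h_\gamma=h_{\Delta\gamma},\qquad h_{v+w}=h_vh_w .$$
By Lemma 2.1.3, these identities may be differentiated.

For linearly independent $v,w$, differentiate the second identity in a direction $B$ with $Bv=0$. By (4), this gives $P_{v+w}=P_w$, and by symmetry also $P_{v+w}=P_v$. Thus each $P_v$ agrees almost everywhere with one projection $P$ of rank one.

Enlarge the probability space by an independent, uniformly distributed sign. Let $n$ be a measurably chosen unit vector in the image of $P$, multiplied by this sign. Almost everywhere, we then have $h_v=j_n(\chi_v)$ with $\chi_v\in U(1)$, and $\chi_{v+w}=\chi_v\chi_w$.

Let $p$ be a monomial on $\mathfrak s$, and $v\neq0$. The average of $p(n)\chi_v$ over the sign is $p(n)\,\mathrm{Re}\,\chi_v$ if $p$ has even degree, and $i\,p(n)\,\mathrm{Im}\,\chi_v$ otherwise. Since $h_v=\mathrm{Re}\,\chi_v-n\,\mathrm{Im}\,\chi_v$, this average is a constant, times a monomial in the entries $n_in_j$ of $P$, times a component of $h_v$.

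Replacing $P$ by $\Pi_v$, we obtain a function $f\in\mathfrak D$. By Lemma 4.1, it satisfies $\nabla_v^2f=-f$ almost everywhere, so $\omega(f)=0$. Hence $p(n)\chi_v$ has mean zero for all $p$ and all $v\ne0$.

By Fourier uniqueness, the finite dimensional distributions of $(n,(\chi_v)_v)$ are those of $\sigma\otimes d\chi$, where $\sigma$ is the distribution of $n$. Comparing (4) with (5), we conclude that $\omega(f)=\int\hat f\,d\sigma\,d\chi$ for all $f\in\mathfrak D$. Conversely, each such state is invariant.

By (5), $E^a_i$ acts on the functions $\hat f$ as $n_ip^a$, where $p^1,p^2,p^3$ generate the translations of $\widehat V$. A matrix of this form has determinant zero, so $\widehat{\mathbf vf}=0$.

Averaging over the gauge group replaces $\sigma$ by the uniform measure, which proves the uniqueness of $\omega_0$. Finally, the functions $\hat f$ are $\mathbb Z_2$-invariant, and they separate the $\mathbb Z_2$-orbits because they include $n_in_j$ and the components of $j_n(\chi(v))$. The Stone–Weierstrass theorem then identifies the Hilbert space. ∎

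### 4.3 Arbitrary residual groups

**Theorem 4.4.** *Let $\Gamma$ be any subgroup of $\mathrm{GL}(V)$.*

1. *A $\Gamma$-invariant vacuum with non-zero volume exists iff the closure of $\Gamma$ is amenable. It can then be chosen gauge invariant.*
2. *The state $\omega_0$ is the only $\Gamma$- and gauge invariant vacuum iff $\Gamma$ is contracting.*

*Proof.* **Statement 1, necessity.** Let $\Gamma$ be contracting or mixed, let $\omega$ be a $\Gamma$-invariant vacuum, and let $f\in\mathfrak D$. We have to show that $\mathbf vf=0$ almost everywhere.

Replace $\Gamma$ by a countable dense subgroup of $\Gamma'$. Then $V$ or $\Lambda^2V$ has an invariant subspace $W$ of dimension at least two on which $\Gamma$ is contracting. Namely, $W$ is $V$, the invariant plane, or $U_1\wedge V$ for the invariant line $U_1$.

Choose a countable field $K\subseteq\mathbb R$ over which $\Gamma$ and $W$ are defined, and call vectors with coordinates in $K$ rational. We may assume that, for each curve $\gamma$ occurring in $f$, the vector $\dot\gamma(t)$ is rational for a dense set of $t$. Discard a null set, so that $|Av|\to\infty$ for all rational $v\neq0$, and put
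$$\mathrm{ax}(v)=\lim\,[Av]\in\mathbb P(\mathfrak s).$$
By Lemma 4.1, the joint distribution of these axes is $\Gamma$-invariant. Let $Z$ be the set where they span $\mathfrak s$.

*(a) The set $Z$ is null.* At a point $\xi\in Z$, choose rational $u_1,u_2,u_3$ with independent axes. They form a basis of $V$, and $A$ is invertible along $\xi$. Number them such that $r_i=|Au_i|$ satisfies $r_1\ge r_2\ge r_3$ along $\xi$, and let $n_i=\lim Au_i/r_i$.

If the first non-zero coordinate of $v$ in this basis is the $j$-th, then $\mathrm{ax}(v)$ is spanned by a vector in $n_j+\mathrm{span}(n_i\mid i>j)$. Each rational plane contains rational vectors with different values of $j$. So $\mathrm{ax}$ is non-constant on each rational plane.

The same argument applies to
$$\mathrm{ax}(v\wedge w):=\lim\,[Av\times Aw]$$
on $\Lambda^2V$, with the basis $u_1\wedge u_2,\ u_1\wedge u_3,\ u_2\wedge u_3$ and the scales $r_1r_2\ge r_1r_3\ge r_2r_3$. Moreover, each non-zero rational bivector equals $v\wedge w$ for some rational $v,w$ with $\mathrm{ax}(v)\ne\mathrm{ax}(w)$, and its axis is then orthogonal to these two. So, on $Z$, the axes of bivectors are equivariant Borel functions of the axes of vectors.

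Consequently, for non-zero rational $w,w'\in W$, the integral
$$\int_Z\mathrm{dist}\big(\mathrm{ax}(gw),\mathrm{ax}(gw')\big)\,dm$$
does not depend on $g\in\Gamma$. Let $M\colon W\to\mathfrak s$ be the restriction of $A$ or of $v\wedge w\mapsto Av\times Aw$, respectively, and let $L=\lim M/\|M\|$. Choose $\psi_i$ non-zero on $w$ and $w'$, and take $g_k$ from (2).

Where $Lv_j\ne0$, we have $\mathrm{ax}(g_kw)=[Lg_kw]$ for large $k$, and this converges to $[Lv_j]$. The same holds for $w'$. Letting first $k$ and then $j$ tend to infinity shows that the integral is zero. So, almost everywhere on $Z$, $\mathrm{ax}$ is constant on the rational vectors of $W$. As $W$ contains a rational plane, this forces $m(Z)=0$.

*(b) Outside $Z$, we have $\mathbf vf=0$.* At $\xi\notin Z$, some $e\in S^2$ is orthogonal to all axes of rational vectors. Let $\gamma$ occur in $f$, and let $U$ be the span of its tangent vectors. Then $\|A|_U\|\to\infty$, and we put $L=\lim A|_U/\|A|_U\|$. The analytic map $L\dot\gamma$ is not identically zero, so it has finitely many zeros. It is orthogonal to $e$ on a dense set, hence everywhere.

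Fix $B\in X$ and $\alpha\in V^*$, and put $a=(A+B)\dot\gamma$. Consider a compact interval without zeros of $L\dot\gamma$. There, the component of $\alpha(\dot\gamma)e$ parallel to $a$ tends to zero uniformly along $\xi$. For the orthogonal component $c$, the quantity $\|y\|$ in Lemma 3.1.2 tends to zero as well. The remaining intervals can be made arbitrarily short, so (1) gives
$$\partial_{\alpha\otimes e}h_\gamma(A+B)\longrightarrow0\qquad\text{along }\xi .$$
Hence $B\mapsto\lim h_\gamma(A+B)$ is invariant under translations by $V^*\otimes e$, and so is $F(B)=\lim f(A+B)$. Expand $\mathbf v$ in an oriented orthonormal basis of $\mathfrak s$ that contains $e$. Each term then contains a derivative along $V^*\otimes e$. Thus $(\mathbf vf)(\xi)=(\mathbf vF)(0)=0$.

**Statement 1, sufficiency.** Let $H\supseteq\Gamma'$ be the stabilizer of the flag and of the conformal structures on its quotients. The Lie group $G=X\rtimes(H\times\mathrm{SU}(2))$ acts affinely on $X$, and it is amenable. By Reiter's condition [11], there are compactly supported probability densities $\varphi_k$ on $G$ with $\|\varphi_k(g\,\cdot)-\varphi_k\|_{L^1}\to0$ for each $g\in G$.

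Choose a basis $e_1,e_2,e_3$ of $V$ that consists of lifts of orthonormal bases of the quotients $U_i/U_{i+1}$. Put $l(a)=i$ if $e_a\in U_i\setminus U_{i+1}$, and define $A_\lambda e_a=\lambda^{3-l(a)}\tau_a$. For $A=gA_\lambda$, the three vectors $\lambda^{l(a)-3}Ae_a$ converge to non-zero, mutually orthogonal vectors as $\lambda\to\infty$. The convergence is uniform for $g$ in compact sets.

So we can choose $\lambda_k$ such that, for $g\in\operatorname{supp}\varphi_k$ and $A=gA_{\lambda_k}$,
$$|Ae_a|>k,\qquad|\det(n_1,n_2,n_3)|>1-1/k,\qquad\text{where }n_a=Ae_a/|Ae_a| .$$
For bounded continuous $f$, let $\omega(f)$ be the limit of $\int f(gA_{\lambda_k})\varphi_k(g)\,dg$ along a fixed free ultrafilter on $\mathbb N$. This functional is $G$-invariant. Since difference quotients of elements of $\mathfrak D$ converge uniformly, it defines a vacuum.

For $f=\prod_a\cos|Ae_a|$, we have
$$|\mathbf vf|^2=c\,\det(n_1,n_2,n_3)^2\prod_a\sin^2|Ae_a|,$$
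where $c>0$ comes from the change of basis. Under $\omega$, the squared determinant may be replaced by one. Now expand the product, using $2\sin^2r=1-\cos2r$, and define the operators $\nabla^2_{e_a}$ by means of the dual basis. Each non-constant term $f'$ satisfies $\nabla^2_{e_a}f'=-4f'$ almost everywhere for some $a$, and so has mean zero. Hence $\omega(|\mathbf vf|^2)=c/8$.

Averaging $\omega$ over the finite set $\Gamma/\Gamma'$ gives a $\Gamma$- and gauge invariant vacuum, which is still positive on $|\mathbf vf|^2$.

**Statement 2.** For contracting $\Gamma$, this is Theorem 4.3. For $\Gamma$ of conformal type, Statement 1 provides a vacuum different from $\omega_0$. For mixed $\Gamma$, average $\omega_{U_1,n,n'}$ over the gauge group and over $\Gamma/\Gamma'$. The result is positive on $|[h_u,h_v]|^2$ for $0\ne u\in U_1$ and $v\notin U_1$, whereas $\omega_0$ vanishes on this function. ∎

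*Remark.* The proof of Statement 1 uses no curved edges other than those occurring in $f$. So this statement also holds for the smaller algebra that is built from straight segments of all directions.

**Corollary 4.5.** *Let $\mathfrak g$ be a three-dimensional real Lie algebra. The $\mathrm{Aut}(\mathfrak g)$- and gauge invariant states on $\mathfrak W$ behave as follows.*

| Bianchi type | Invariant states | Volume |
|---|---|---|
| I, VIII | exactly one | zero |
| II, V | more than one | zero in all of them |
| III, IV, VI, VII, IX | more than one | non-zero in some |

*Proof.* For the types I and VIII, the automorphism groups are $\mathrm{GL}(3,\mathbb R)$ and $\mathrm{SO}(2,1)$, which are contracting.

For type II, the group acts as $\mathrm{GL}(2,\mathbb R)$ on the quotient of $\mathfrak g$ by its centre. For type V, it does so on the derived algebra. Both groups are therefore mixed. They have no non-zero bounded orbit: in type II because of the dilations, and in type V because one may also add any element of the derived algebra to a vector outside it. So all invariant states are vacua.

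For type IX, the group is compact. In the remaining cases, $\mathfrak g=\mathbb R^2\rtimes_M\mathbb R$ with $M$ neither scalar nor nilpotent. Automorphisms preserve the nilradical $\mathbb R^2$ and conjugate $M$ to $\pm M$. Since the centralizer of $M$ is abelian, the automorphism group is solvable, hence amenable. Now apply Theorems 4.3 and 4.4. ∎

## 5 Reduction on the Quantum Level

We return to the translation group. The algebra $\mathfrak W$ contains the commutation relations that correspond to (1). It also imposes every identity between holonomies that holds on $X$. On $\overline{\mathcal A}_{\rm red}$, we can keep the commutation relations without imposing these identities.

Radon measures on $\overline{\mathcal A}_{\rm red}$ were first constructed in [13], by treating straight and non-straight curves separately. We give a direct construction along these lines; what is new here are the fluxes and the volume.

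**Theorem 5.1.** *There is a $\mathrm{GL}(V)$- and gauge invariant Radon probability measure $\mu$ on $\overline{\mathcal A}_{\rm red}$ with $\mu(\overline X)=0$, and there are commuting self-adjoint operators $E_B$ on $L^2(\mu)$, with the following properties.*

1. *The holonomies and the $E_B$ preserve a dense domain $\mathcal D\ni1$. On it, $E_B$ is linear in $B$, transforms under $\mathrm{GL}(V)\times\mathrm{SU}(2)$ like $-i\partial_B$, and satisfies $E_B1=0$.*
2. *For each curve $\gamma$, we have componentwise on $\mathcal D$*
$$[E_B,h_\gamma]=i\,h_\gamma\int_{t_0}^{t_1}u(t)^{-1}B(\dot\gamma(t))\,u(t)\,dt,\qquad u(t)=h_{\gamma|[t_0,t]},$$
*where the integral is the strong limit of its Riemann sums.*
3. *The operator $\det(E^a_i)$ is not zero.*

*Proof.* **The measure.** All random variables below are independent, and uniformly or Haar distributed. For each line $l\subseteq V$ through the origin, take $n_l\in S^2$ and $\chi_l\in\mathrm{Hom}(l,U(1))$. For $\gamma$ parallel to $l$, put
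$$h_\gamma=j_{n_l}\big(\chi_l(\Delta\gamma)\big).$$

For a non-straight curve, the unit tangent is a non-constant analytic function of arc length. Continue it to a function $T$ on a maximal open interval $I$. Identify $T$ with $T(\cdot+c)$ and with $-T(c-\cdot)$ for all $c$, and choose one representative of each class.

We cannot have $T=-T(c-\cdot)$, since this would give $T(c/2)=0$. The periods of $T$ form a group $p\mathbb Z$ with $p\geq0$. So, up to translation and reparametrization, a non-straight curve corresponds to one representative $T$ and an oriented interval from $s$ to $s'$ in $I$. This interval is unique modulo $p\mathbb Z$.

For each representative with $p=0$, take $b_s\in\mathrm{SU}(2)$ for all $s\in I$. If $p>0$, take $b_s$ for $s\in[0,p)$ and a further variable $b\in\mathrm{SU}(2)$, and let $b_{s+kp}=b_sb^k$. In both cases, put $h_\gamma=b_{s'}b_s^{-1}$. This defines a continuous map from a product of compact probability spaces to $\overline{\mathcal A}_{\rm red}$. Let $\mu$ be the image of the Radon product measure.

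Call finitely many non-straight curves independent if no two different subarcs of them are translates of each other. This means that their open parameter intervals embed disjointly into the spaces $I/p\mathbb Z$. Their holonomies are then independent and Haar distributed. Every finite family of non-straight curves decomposes into translates of the members of an independent family and their inverses, so this property determines the joint distributions.

Both $\mathrm{GL}(V)$ and the gauge group preserve this description, as well as that of the straight curves. Hence $\mu$ is invariant. Its restriction to $\overline X$ is then supported on flat connections by Theorem 3.2. But $h_v$ and $h_w$ almost never commute if $v,w$ are linearly independent. So $\mu(\overline X)=0$.

**The fluxes.** Let $B\in X$ act by
$$\chi_l\longmapsto\chi_l\cdot e^{i\langle n_l,B(\cdot)\rangle},$$
fixing all other variables. This is a measure preserving action of $X$. If $P_l$ denotes the projection onto $\mathbb Rn_l$, it multiplies the holonomy of a curve parallel to $l$ by $\exp(-P_lB\Delta\gamma)$.

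Let $\mathcal D$ consist of the smooth functions of finitely many $h_\gamma$ and $P_l$. Almost surely, $P_l$ is determined by $h_v$ for a fixed $v\in l\setminus\{0\}$. Hence $\mathcal D$ is a dense subspace of $L^2(\mu)$. It is invariant under the action, and its elements have smooth orbits. We thus obtain a strongly continuous unitary representation $e^{iE_B}$ of $X$. Statement 1 is immediate from the construction, and
$$[E_B,h_\gamma]=\begin{cases}i\,h_\gamma\,P_lB\Delta\gamma&\text{if $\gamma$ is parallel to $l$,}\\ 0&\text{if $\gamma$ is not straight.}\end{cases} \tag{6}$$

**The commutation relations.** Let $c(t)=(1-P_l)B\dot\gamma(t)$ in the first case of (6), and $c(t)=B\dot\gamma(t)$ in the second. It remains to show that the Riemann sums of $R_t=u(t)^{-1}c(t)u(t)$ tend to zero. For $t<t'$, we have
$$\langle R_t,R_{t'}\rangle=\big\langle h\,c(t)\,h^{-1},c(t')\big\rangle,\qquad h=h_{\gamma|[t,t']} .$$
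In the straight case, conjugation by $h$ is a rotation about $n_l$ by a uniformly distributed angle that is independent of $n_l$. In the other case, $h$ is Haar distributed unless the length of $\gamma|_{[t,t']}$ is a multiple of $p$.

So, for each $t$, the variable $R_t$ is orthogonal in $L^2$ to all but a bounded number of the $R_{t'}$. A Riemann sum of mesh $\eta$ therefore has squared $L^2$-norm $O(\eta)$. These sums are uniformly bounded, so they tend to zero strongly as multiplication operators.

**The volume.** For the standard basis $e_1,e_2,e_3$, write $h_{e_a}=\exp(-\theta_an_a)$ with $n_a=n_{\mathbb Re_a}$. By (6),
$$\Big|\det(E^a_i)\prod_a\cos\theta_a\Big|=|\det(n_1,n_2,n_3)|\prod_a|\sin\theta_a| .$$
This is non-zero almost everywhere. ∎

## 6 Conclusions

The uniqueness theorem of full LQG has an exact analogue in the homogeneous sector, without any diagonal ansatz and without restrictions on the curves. The large diffeomorphisms of the three-torus already suffice for it. The representation that is singled out, however, is abelian and has no volume. The diagonal model of [1, 2] is not affected by this, because its ansatz breaks the residual symmetry to an amenable group. By Theorem 4.4, such a breaking is necessary for any invariant vacuum on $\mathfrak W$ with non-zero volume.

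The obstruction comes from the linear relation between the vectors $Av$ for different directions $v$. In $\overline{\mathcal A}_{\rm red}$, different directions are independent, and Theorem 5.1 shows that full residual invariance is then compatible with non-zero volume. This gives a physical reason for the reduction scheme of [12].

Our results are kinematical, and they concern representations with an invariant cyclic vector, as in [15, 1, 6]. They do not exclude covariant representations without such a vector, for instance the Schrödinger representation on $L^2(X)$. We also make no uniqueness claim for the representation in Theorem 5.1.

## Appendix

### A Proof of Lemma 3.1

The first two parts use the integration by parts known from the adiabatic theorem [14]. For each smooth $\mathfrak s$-valued function $y$, we have
$$\frac{d}{dt}\big(u^{-1}y\,u\big)=u^{-1}\big(\dot y+[a,y]\big)u . \tag{7}$$

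**Part 1.** Integrate (7) for $y=\nu$, using $[a,\nu]=0$.

**Part 2.** The given $y$ satisfies $[a,y]=c$, so integrating (7) yields the first estimate.

For the second, let $\tilde u$ be the solution for $a+c$, and put $w=u^{-1}\tilde u$ and $Y=u^{-1}yu$. Then $\dot w=-u^{-1}c\,u\,w$, and (7) gives
$$\frac d{dt}\big((1+Y)w\big)=\big(u^{-1}\dot y\,u-Y\,u^{-1}c\,u\big)w .$$
Integrate this, and use $|w|=1$ and $|h[a+c]-h[a]|=|w(t_1)-1|$.

**Part 3.** We use the Landau–Zener formula [16] in the following form. Let $e,n\in S^2$ be orthogonal, let $\delta>0$, and let $U(s_2,s_1)$ be the propagator of
$$u'=-(\delta e+sn)\,u. \tag{8}$$
Then the probability of remaining in a given eigenstate of $n$ tends to $e^{-\pi\delta^2}$ as $s_1\to-\infty$ and $s_2\to\infty$. Equivalently,
$$\big\langle n,U(s_2,s_1)\,n\,U(s_2,s_1)^{-1}\big\rangle\longrightarrow2e^{-\pi\delta^2}-1 . \tag{9}$$

If $x\times z=0$, the left hand side of the asserted inequality is zero. Otherwise, the substitution $s=|z|^{1/2}(t-t_*)$ turns $\dot u=-au$ into (8), with $n=z/|z|$ and $\delta^2=|x\times z|^2/|z|^3$. The end points become $s_\pm=|z|^{1/2}(\pm1-t_*)$, and we have $s_-<0<s_+$.

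Extend $u$ and $\nu$ to all real $s$, and let $\zeta=u^{-1}\nu u$. Then $\zeta'=u^{-1}\nu'u$. Apply Part 2 to (8) with $c=\nu'$. The function $y$ has constant direction and the length
$$|y(s)|=\frac{\delta}{2(\delta^2+s^2)^{3/2}}\le\frac1{2s^2},$$
which is monotone on each half line. Hence the limits $\zeta(\pm\infty)$ exist, and
$$|\zeta(s_\pm)-\zeta(\pm\infty)|\le3|y(s_\pm)|\le\frac{3}{2s_\pm^2}.$$

Since $\nu(\pm\infty)=\pm n$, formula (9) says that $\langle\zeta(\infty),\zeta(-\infty)\rangle=1-2e^{-\pi\delta^2}$. The inner product in the assertion equals $\langle\zeta(s_+),\zeta(s_-)\rangle$, and the claim follows. ∎

## References

[1] A. Ashtekar, M. Campiglia: On the uniqueness of kinematics of loop quantum cosmology. arXiv:1209.4374.

[2] A. Ashtekar, E. Wilson-Ewing: Loop quantum cosmology of Bianchi type I models. Phys. Rev. D 79 (2009), 083535.

[3] M. Bojowald: Mathematical structure of loop quantum cosmology: homogeneous models. SIGMA 9 (2013), 082.

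[4] M. Bruno, G. Montani: Loop quantum cosmology of non-diagonal Bianchi models. arXiv:2302.03638.

[5] J. Engle, M. Hanusch: Kinematical uniqueness of homogeneous isotropic LQC. arXiv:1604.08199.

[6] J. Engle, M. Hanusch, T. Thiemann: Uniqueness of the representation in homogeneous isotropic LQC. arXiv:1609.03548.

[7] Ch. Fleischhack: Loop quantization and symmetry: configuration spaces. arXiv:1010.0449.

[8] Ch. Fleischhack: Kinematical foundations of loop quantum cosmology. arXiv:1505.04400.

[9] Ch. Fleischhack: Continuity of states on non-unital differential algebras in loop quantum cosmology. arXiv:1803.08944.

[10] H. Furstenberg: A note on Borel's density theorem. Proc. Amer. Math. Soc. 55 (1976), 209–212.

[11] F. P. Greenleaf: Invariant Means on Topological Groups and Their Applications. Van Nostrand, 1969.

[12] M. Hanusch: Invariant connections in loop quantum gravity. arXiv:1307.5303.

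[13] M. Hanusch: Invariant Connections and Symmetry Reduction in Loop Quantum Gravity. Dissertation, Universität Paderborn, 2014. arXiv:1601.05531.

[14] T. Kato: On the adiabatic theorem of quantum mechanics. J. Phys. Soc. Japan 5 (1950), 435–439.

[15] J. Lewandowski, A. Okołów, H. Sahlmann, T. Thiemann: Uniqueness of diffeomorphism invariant states on holonomy-flux algebras. Commun. Math. Phys. 267 (2006), 703–733.

[16] C. Zener: Non-adiabatic crossing of energy levels. Proc. Roy. Soc. London A 137 (1932), 696–702.
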